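\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Split}{\mathsf{Split}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\title{The Parameterized Inapproximability Hypothesis\\ from W[1]$\neq$FPT and Shuffled Sparse Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Parameterized Inapproximability Hypothesis (PIH) says that no FPT algorithm can tell a satisfiable 2-CSP from one in which a constant fraction of the constraints must be violated, the parameter being the number of variables. It plays the role of the PCP theorem in parameterized complexity. It was proved under ETH, which has since been refuted, and whether it follows from W[1]$\neq$FPT is a central open problem.

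We give a conditional answer. Assume that noisy codewords of sparse binary codes of polynomial dual distance look random to polynomial-time algorithms once their coordinates are secretly shuffled. This cryptographic assumption is not known to imply W[1]$\neq$FPT. We show that under it, for randomized algorithms, three statements are equivalent: W[1]$\neq$FPT, PIH, and the average-case hardness of planted $k$-XOR.

The main technical step is an unconditional reduction from $k$-Clique to matrices with a constant number of ones per row. A unique clique becomes a single linear dependency of constant size, and every other dependency has polynomial size.
\end{abstract}

\section{Introduction}

An instance of 2-CSP consists of $K$ variables, an alphabet of size $N$, and constraints on pairs of variables. Deciding whether all constraints can be satisfied is the $k$-Clique problem in another form. It is W[1]-complete with parameter $K$ \cite{DF95}, so it is not expected to be \emph{fixed parameter tractable} (FPT), that is, solvable in time $f(K)\cdot N^{O(1)}$.

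The \emph{Parameterized Inapproximability Hypothesis} (PIH) of Lokshtanov, Ramanujan, Saurabh and Zehavi \cite{LRSZ20} asserts that the problem stays hard when unsatisfiable instances are promised to be far from satisfiable. Like the PCP theorem, it is a common starting point for gap-preserving reductions. For problems such as $k$-Max-Coverage and $k$-Median it is also known to be necessary for FPT inapproximability \cite{KLM24}.

Much has been proved by avoiding PIH. Lin \cite{L21} showed that approximating $k$-Clique within any constant factor is W[1]-hard. Karthik and Khot \cite{KK22} raised the factor to $k^{o(1)}$ (see also \cite{CFLL25}), and Chen, Laekhanukit and Zheng \cite{CLZ26} recently reached $k^{1-\varepsilon}$. Every factor $o(k)$ is ruled out if $k$-Clique has no $n^{o(k)}$-time algorithm \cite{Lae26}. These results do not give PIH, since a set of vertices can contain no large clique even though almost all of its pairs are adjacent.

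PIH itself was derived from the Exponential Time Hypothesis (ETH) by Guruswami, Lin, Ren, Sun and Wu \cite{GLRSW24}; see also \cite{BKM25}. However, ETH is now known to be false \cite{Cla26,Ope26}. Under W[1]$\neq$FPT only weaker statements are known, such as the list version of \cite{GRS24}. This makes the following question, raised in \cite{LRSZ20} and highlighted in \cite{KK22}, more pressing.
\begin{center}
\emph{Does W[1]$\neq$FPT imply PIH?}
\end{center}

We show that it does, under a pseudorandomness assumption about polynomial-time algorithms. Call a binary matrix \emph{$d$-sparse} if every row has exactly $d$ ones. Call it \emph{$t$-independent} if every set of at most $t$ rows is linearly independent. Equivalently, the code spanned by its columns has dual distance greater than $t$.

\begin{hypothesis}[Shuffled Sparse Codes]\label{hyp}
Fix $d\in\mathbb N$, constants $\delta,\eta\in(0,1/2)$, a polynomial $T$, and a probabilistic polynomial-time algorithm. Then the following holds for all sufficiently large $M$ and every $d$-sparse, $M^\delta$-independent matrix $A$ with $M$ rows. The algorithm has advantage less than $1/3$ in distinguishing
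\[
\Pi\,(AS+E)
\]
from a uniform $M\times T(M)$ matrix over $\F_2$. Here $S$ is uniform, $E$ has independent $\mathrm{Bernoulli}(\eta)$ entries, and $\Pi$ is a uniform permutation matrix. The algorithm is given none of $A,S,E,\Pi$.
\end{hypothesis}

Throughout the paper we use the randomized, slicewise form of FPT. A problem is \emph{tractable} if there is a constant $c$ such that, for each fixed value of the parameter, some bounded-error randomized algorithm solves it in time $O(n^c)$. Otherwise it is \emph{hard}. A hard problem is in particular not FPT.

\begin{theorem}[PIH from W[1]$\neq$FPT]\label{thm:main}
Assume Hypothesis~\ref{hyp}. Then the following are equivalent.
\begin{enumerate}
\item \emph{(W[1]$\neq$FPT)} $k$-Clique is hard.
\item \emph{(Average-case hardness)} Planted XOR is hard on average, in the sense of Definition~\ref{def:xor}.
\item \emph{(PIH)} With the number of variables as the parameter, it is hard to distinguish the following cases for a 2-CSP instance.
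\begin{description}
\item[Completeness:] Some assignment satisfies all the constraints.
\item[Soundness:] Every assignment violates more than $1\%$ of the constraints.
\end{description}
\end{enumerate}
\end{theorem}

The theorem is conditional, so the question above remains open as stated. Its point is that the extra assumption involves no parameter, no gap and no exponential lower bound. It concerns only distributions in which any $M^\delta$ rows are exactly uniform, and we know of no way to refute it from W[1]$=$FPT.

Hypothesis~\ref{hyp} is a common special case of two published conjectures. The \emph{permuted codes conjecture} of Christ, Golowich, Gunn, Moitra and Wichs \cite{CGGMW25} makes the corresponding claim for all linear codes of polynomial dual distance, sparse or not.\footnote{Their conjecture also permutes the alphabet in each coordinate. As they note, over $\F_2$ this can be undone by adding samples in pairs, at the cost of roughly doubling the noise.} Applebaum, Damg\r{a}rd, Ishai, Nielsen and Zichron \cite{ADINZ17} make the claim for sparse matrices, without the shuffle. We assume neither conjecture, and either may well be false in full generality. Indeed, algebraic constructions have refuted related conjectures, for unshuffled matrices of polylogarithmic sparsity \cite{BLRS26} and for general permutation-invariant distributions \cite{BHJK25}. Those constructions do not apply to Hypothesis~\ref{hyp}, which requires both constant sparsity and a secret shuffle. Moreover, we use the hypothesis only for the matrices of Theorem~\ref{thm:code}, with at most one row removed.

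\subsection{Proof Overview}

\paragraph{The obstacle.} A graph with no $k$-clique may have a huge number of $k$-sets that miss just one edge. If each constraint produced by a reduction inspects $O(1)$ edges, then a suitable such set passes almost all the constraints. We therefore do not try to map each no-instance to a CSP that is far from satisfiable. We show instead that a distribution of satisfiable CSPs is \emph{computationally indistinguishable} from a distribution of CSPs that are far from satisfiable. This route to inapproximability goes back to \cite{Fei02,Ale03,AIK08}, where the starting point is an average-case assumption. Ours is worst-case $k$-Clique.

\paragraph{From planted XOR to a gap.} Suppose that one cannot detect $\kappa$ rows with zero sum planted in a random matrix. By a hybrid argument, one cannot detect a linear number of disjoint planted sets either. So the following operation preserves pseudorandomness: cut every row into $\kappa-1$ pieces, append their sum, mix in random rows, and shuffle. It resembles the split-and-mix operation of \cite{IKOS06}, and it multiplies the number of rows only by a constant. After $r$ rounds, the matrix hides $\kappa^r$ rows of rank at most $(\kappa-1)^r$. For large $r$ this defect survives the loss of half of these rows, and a linearity test turns it into a gap 2-CSP.

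\paragraph{From $k$-Clique to a sparse code.} As in \cite{L21,KK22,CFLL25}, we spread a clique over many short linear views. Each possible value of a view is a row of a $d$-sparse matrix, and a clique gives $2d$ rows with zero sum. The matrix also has many unwanted short dependencies. We prove that an unwanted dependency of size $t$ is determined by $3t/d$ of its rows and its incidence pattern, with the constant $3$ independent of $k$. Keeping each row with probability $n^{-O(1/d)}$ then destroys all unwanted dependencies up to polynomial size, while the clique survives with probability $n^{-O(1)}$. Constant-factor hardness of this minimum distance problem is known \cite{BBE21}. We need a polynomial gap, sparsity and uniqueness at the same time.

\paragraph{From the code to planted XOR.} If there is no clique, the hypothesis says that shuffled noisy codewords look uniform. If there is a unique clique, we show that they look uniform apart from one noisy parity. So an average-case algorithm for planted XOR decides $k$-Clique. This step is modelled on code smoothing \cite{BLVW19} (see also \cite{AGNTV26}) and on the use of the minimum distance problem for witness encryption \cite{BIOW20}. It is the only step that uses the hypothesis.

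\subsection{Organization of Paper}
Section~\ref{sec:prelim} contains definitions and standard tools. Sections~\ref{sec:gap} and~\ref{sec:code} give the two unconditional reductions. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$. Parameters such as $k$ and $\kappa$ are fixed while the input grows. Hidden multiplicative constants may depend on them, but hidden constants in exponents may not. We ignore the exponentially small errors made when sampling with fair coins.

\begin{definition}[Planted XOR]\label{def:xor}
For integers $\kappa\ge3$ and $\tau\ge1$, the input is a matrix over $\F_2$ with $M$ rows and $\tau\lceil\log M\rceil$ columns. In the \emph{null} distribution it is uniform. In the \emph{planted} distribution a random set of $\kappa$ rows is chosen, and the matrix is uniform subject to these rows having sum zero.

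Planted XOR is \emph{easy on average} if there is a constant $c$ with the following property. For every $\kappa$ there are $\tau$ and a randomized $O(M^c)$-time algorithm whose acceptance probability, for all large $M$, is larger by at least $M^{-c}$ under the planted distribution than under the null distribution. Otherwise planted XOR is \emph{hard on average}.
\end{definition}

\begin{theorem}[Linearity test \cite{BLR93}]\label{thm:blr}
Let $h:\F_2^s\to\F_2^t$ satisfy $\Pr_{u,u'}[h(u)+h(u')\ne h(u+u')]\le\varepsilon<1/6$. Then $h$ differs from some linear map on at most a $2\varepsilon$ fraction of its inputs.
\end{theorem}

As usual, we may assume that an instance of $k$-Clique is a $k$-partite graph and that $k\ge3$. We use the following standard isolation step.

\begin{proposition}\label{prop:iso}
Given a $k$-partite graph on $n$ vertices, one can sample an induced subgraph in polynomial time so that the following holds for large $n$. If the graph has a $k$-clique, then with probability at least $1/n$ the subgraph has exactly one.
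\end{proposition}
\begin{proof}
Treat the parts in turn. Choose $r\in\{0,\dots,\lceil\log n\rceil+1\}$ at random, and keep each vertex of the current part with probability $2^{-r}$. Suppose that $s\ge1$ vertices of this part lie in $k$-cliques of the current graph. If $2s\le2^r<4s$, then exactly one of them is kept with probability at least $1/8$. All $k$ steps succeed with probability at least $(8\lceil\log n\rceil+16)^{-k}\ge1/n$.
\end{proof}

\section{Gap Creation from Planted XOR}\label{sec:gap}

\begin{theorem}\label{thm:gap}
If the gap 2-CSP problem of Theorem~\ref{thm:main} is tractable, then planted XOR is easy on average.
\end{theorem}

\begin{proof}
Let $c$ be the exponent of the algorithms for gap 2-CSP. We may assume that they err with probability at most $1/10$. Fix $\kappa\ge3$, and choose $r$ so that $K:=\kappa^r$ and $s:=(\kappa-1)^r$ satisfy $s\le K/4$. For $0\le j\le r$ put
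\[
m_j:=(2\kappa)^jM,\qquad t_j:=4(\kappa-1)^{r-j}\lceil\log M\rceil,
\]
and let $U_j$ be a uniform $m_j\times t_j$ matrix.

The operation $\Split$ maps an $m_{j-1}\times t_{j-1}$ matrix to an $m_j\times t_j$ matrix. It cuts each row into $\kappa-1$ pieces of length $t_j$, and outputs these pieces and their sum as $\kappa$ rows. It then adds $\kappa m_{j-1}$ uniform rows and permutes all the rows at random.

Put $t:=t_r$ and $G:=\F_2^t$. A row of $U_0$ consists of $s$ elements of $G$. It has $K$ descendants in $\Split^r(U_0)$, each of which is a fixed linear combination of these $s$ elements. So there are fixed vectors $g_1,\dots,g_K\in\F_2^s$ such that the descendants of each row of $U_0$ are $L(g_1),\dots,L(g_K)$ for some linear map $L:\F_2^s\to G$.

\begin{claim}\label{claim:B}
There is an algorithm $\mathcal B$ with running time $M^{O(c)}$ such that, for large $M$,
\[
\Pr[\mathcal B(\Split^r(U_0))=1]-\Pr[\mathcal B(U_r)=1]\ge1/2 .
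\]
\end{claim}

\begin{proof}
Give each input row an independent random colour in $[K]$, and let $R_\lambda\subseteq G$ be the set of values of the rows of colour $\lambda$. Consider the following test on a function $h:\F_2^s\to G$. Choose $u,u'\in\F_2^s$ and $\lambda\in[K]$ uniformly, and check that
\[
h(u)+h(u')=h(u+u')\qquad\text{and}\qquad h(u)+h(u+g_\lambda)\in R_\lambda .
\]
We form a 2-CSP with one variable for each value $h(u)$, and one variable with values in $G^4$ for each triple $(u,u',\lambda)$. The latter has a constraint with each of the at most four variables queried by the test. The constraint says that the four answers pass the test and agree with that variable. The number of variables depends only on $\kappa$, and the alphabet has size $O(M^{16})$. The algorithm $\mathcal B$ runs the gap algorithm on this instance.

Suppose the input is $\Split^r(U_0)$. For each of the $M$ rows of $U_0$, independently with probability $K^{-K}$, the $\lambda$-th descendant receives colour $\lambda$ for every $\lambda$. So with probability $1-o(1)$ this happens for some row, and then $h=L$ passes every test.

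Now suppose the input is $U_r$, and that some assignment violates at most $1\%$ of the constraints. Then the corresponding $h$ fails the test with probability at most $0.04$. By Theorem~\ref{thm:blr}, it differs from a linear map $L$ on at most a $0.08$ fraction of inputs. Hence $L(g_\lambda)\in R_\lambda$ for at least a $1-0.04-0.16>1/2$ fraction of the colours.

For fixed $L$ and a fixed colouring, the events $L(g_\lambda)\in R_\lambda$ are independent, and each has probability at most $m_r2^{-t}$. There are $2^{ts}\le2^{tK/4}$ choices of $L$. So such an assignment exists with probability at most
\[
2^{tK/4}\cdot2^K\cdot(m_r2^{-t})^{K/2}=(4m_r2^{-t/2})^{K/2}=o(1),
\]
because $m_r=O(M)$ and $2^{t/2}\ge M^2$.
\end{proof}

For $1\le j\le r$ and $0\le b\le m_{j-1}$, let $U_{j,b}$ be an $m_j\times t_j$ matrix that is uniform subject to $b$ random disjoint sets of $\kappa$ rows each having sum zero. Then $U_{j,0}$ is distributed as $U_j$, and $U_{j,m_{j-1}}$ is distributed as $\Split(U_{j-1})$. Thus the distributions $\Split^{r-j}(U_{j,b})$ form a chain from $U_r$ to $\Split^r(U_0)$ with $\sum_jm_{j-1}\le m_r$ steps.

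Take $\tau:=4(\kappa-1)^{r-1}$, so that an instance of planted XOR is an $M\times t_1$ matrix. Our algorithm chooses a uniform pair $(j,b)$ with $1\le j\le r$ and $0\le b<m_{j-1}$. It keeps the first $t_j$ columns of its input and appends $b$ independent random blocks of $\kappa$ rows with sum zero. It then appends uniform rows until there are $m_j$ rows, which is possible since $M+\kappa b\le m_j$. Finally it shuffles the rows, applies $\Split^{r-j}$, and runs $\mathcal B$.

The shuffled matrix is distributed as $U_{j,b}$ in the null case and as $U_{j,b+1}$ in the planted case. By Claim~\ref{claim:B} and telescoping, the advantage is at least $1/(2m_r)\ge M^{-2}$. The running time is $M^{O(c)}$, with an exponent independent of $\kappa$.
\end{proof}

\section{From $k$-Clique to Sparse Codes of Polynomial Dual Distance}\label{sec:code}

A \emph{dependency} of a binary matrix is a nonempty set of rows with sum zero.

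\begin{theorem}\label{thm:code}
For every $k\ge3$ there are $d\in\mathbb N$, $\delta>0$ and a randomized reduction with running time $n^{O(1)}$ such that the following holds for large $n$. Given a $k$-partite graph on $n$ vertices, the reduction outputs a $d$-sparse matrix $A$ with $M=n^5$ rows.
\begin{description}
\item[Completeness:] If the graph has exactly one $k$-clique, then with probability at least $n^{-29}$ the matrix $A$ has exactly one dependency of size at most $M^\delta$, and that dependency has size $2d$.
\item[Soundness:] If the graph has no $k$-clique, then with probability at least $1-n^{-99}$ the matrix $A$ is $M^\delta$-independent.
\end{description}
\end{theorem}

\subsection{Notations and Definitions}

Put $\ell:=\binom k2\ge3$. The integer $d$ will be a sufficiently large multiple of $\ell$, depending only on $\ell$. For a vector space $V$ over $\F_p$, let $V[Y]_{<\ell}$ denote the polynomials of degree less than $\ell$ with coefficients in $V$. Two distinct such polynomials agree at fewer than $\ell$ points of $\F_p$. We need evaluation points with a stronger property.

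\begin{proposition}\label{prop:generic}
For all $\ell$ and $d$ there are a prime $p$ and a set $\Gamma\subseteq\F_p$ of size $d$ with the following property. For every $\F_p$-space $V$ and any $r$ distinct polynomials in $V[Y]_{<\ell}$, there are at most $r\ell$ points of $\Gamma$ at which some two of them agree.
\end{proposition}
\begin{proof}
We may assume that $r<d$. First let $V=\F_p$, and choose the $d$ points independently at random. There are at most $p^{r\ell}$ families of $r$ polynomials, and each has at most $r^2\ell$ points of agreement. So some family has $r\ell+1$ of the chosen points among its points of agreement with probability at most
\[
\sum_{r<d}p^{r\ell}\cdot2^d\cdot(r^2\ell/p)^{r\ell+1}=O_{\ell,d}(1/p).
\]
The points fail to be distinct with probability at most $d^2/p$. Hence a suitable $\Gamma$ exists for every large prime $p>d^2$.

For general $V$, apply a random linear functional $V\to\F_p$ to the coefficients. Two given polynomials become equal with probability at most $1/p$, so some functional keeps all $r$ of them distinct. It preserves points of agreement, and the scalar case applies.
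\end{proof}

Fix such $p$ and $\Gamma$. Assign to each $\alpha\in\Gamma$ a \emph{colour} $i(\alpha)\in[\ell]$, using each colour $d/\ell$ times.

Let $\Sigma_0:=\F_p^m$, where $m$ is least such that $p^{m\ell}\ge n$. Identify the vertices of the graph with distinct elements of $\Sigma_0[Y]_{<\ell}$. Put $\Sigma:=\Sigma_0^2$ and $Q:=|\Sigma|^\ell$, so that $n^2\le Q=O(n^2)$. Identify $[\ell]$ with the pairs $a<b$ in $[k]$. For $i=(a,b)$, the edges between parts $a$ and $b$ form a set $\mathcal E_i\subseteq\Sigma[Y]_{<\ell}$. Define the subspace
\[
\mathcal V:=\big\{((s_a,s_b))_{a<b}\ :\ s_1,\dots,s_k\in\Sigma_0\big\}\subseteq\Sigma^\ell .
\]
A \emph{candidate} is a polynomial $P=(P_1,\dots,P_\ell)\in\mathcal V[Y]_{<\ell}$. It is a \emph{solution} if $P_i\in\mathcal E_i$ for all $i$. Solutions are in bijection with $k$-cliques.

For $z\in\Sigma^\ell$ and $\alpha\in\F_p$ write $z[\alpha]:=\sum_i\alpha^{i-1}z_i$. Likewise write $P[\alpha]:=\sum_i\alpha^{i-1}P_i\in\Sigma[Y]_{<\ell}$. Note that $P[\alpha](\beta)=P(\beta)[\alpha]$.

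\subsection{Construction}

We first define a large matrix, whose rows we call \emph{labels}. Its columns are indexed by $\Gamma^2\times\Sigma^2$. The \emph{columns of a label} are those in which it has a one. The labels are grouped into $d$ left clouds and $d$ right clouds.
\begin{description}
\item[Left labels:] For $\alpha\in\Gamma$, the left cloud $\alpha$ has a label $(\alpha;x,y)$ for every $x\in\mathcal E_{i(\alpha)}$ and $y\in\Sigma[Y]_{<\ell}$. Its columns are $(\alpha,\beta,x(\beta),y(\beta))$ for $\beta\in\Gamma$.
\item[Right labels:] For $\beta\in\Gamma$, the right cloud $\beta$ has a label $(\beta;z)$ for every $z\in\mathcal V$. Its columns are $(\alpha,\beta,z_{i(\alpha)},z[\alpha])$ for $\alpha\in\Gamma$.
\end{description}
There are at most $2dQ^2$ labels. Each has $d$ columns, one for each cloud on the opposite side. Two labels \emph{meet} if they share a column. Labels on opposite sides share at most one column, and labels in different clouds on the same side share none.

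Within one cloud, the labels correspond to distinct polynomials of degree less than $\ell$, namely $\beta\mapsto(x(\beta),y(\beta))$ on the left and $\alpha\mapsto z[\alpha]$ on the right. A shared column gives a point of agreement. So two labels in the same cloud share fewer than $\ell$ columns. In particular, \emph{a label is determined by its cloud and any $\ell$ of its columns.}

A solution $P$ gives the $2d$ labels
\[
S_P:=\{(\alpha;P_{i(\alpha)},P[\alpha]):\alpha\in\Gamma\}\ \cup\ \{(\beta;P(\beta)):\beta\in\Gamma\}.
\]
Every left label of $S_P$ meets every right label of $S_P$. So these rows form the vertex--edge incidence matrix of the complete bipartite graph $K_{d,d}$. It follows that $S_P$ is a dependency and that no proper subset of it is one. Call a label \emph{spurious} if it lies in $S_P$ for no solution $P$.

Let $\rho$ be the power of two with $Q^{-7/d}/2<\rho\le Q^{-7/d}$. The reduction keeps each label independently with probability $\rho$. It then adds rows, each with $d$ ones in fresh columns, until there are $n^5$ rows. The result is $A$.

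\subsection{Analysis}

\paragraph{Parameters of the reduction.} There are $O(n^4)$ labels, so for large $n$ the matrix $A$ is well defined, is $d$-sparse, and is built in time $n^{O(1)}$. We set $\delta:=1/(5d\ell)$ and $\gamma:=1/(16\ell^2)$.

\paragraph{Small clusters contain solutions.} We first show that if $O(d)$ labels cover most of each other's columns, then one of them belongs to a solution.

\begin{lemma}\label{lem:cluster}
For every $C\ge1$, the following holds if $d$ is large enough in terms of $C$ and $\ell$. Let $W_0\supseteq W_1\supseteq\dots\supseteq W_6\ne\emptyset$ be sets of labels with $|W_0|\le Cd$. Suppose that for $1\le j\le6$, every label in $W_j$ shares at least $(1-\gamma)d$ of its columns with other labels in $W_{j-1}$. Then some label in $W_0$ is not spurious.
\end{lemma}

\begin{proof}
In this proof hidden constants depend only on $C$ and $\ell$. A column of $u\in W_0$ is \emph{folded} if $u$ shares it with another label of $W_0$ in the same cloud.

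\begin{claim}\label{claim:fold}
In each cloud, only $O(\sqrt d)$ labels of $W_0$ have more than $d/2$ folded columns.
\end{claim}

To see this, fix a cloud. For $\beta\in\Gamma$, let $f_\beta\le Cd$ be the number of labels of $W_0$ in this cloud whose column for the opposite cloud $\beta$ is folded. Among them there are at least $f_\beta/3$ disjoint pairs whose polynomials agree at $\beta$. Sample each label of $W_0$ in the cloud with probability $d^{-1/2}$. The sample contains one of these pairs with probability at least $1-e^{-f_\beta/(3d)}=\Omega(f_\beta/d)$. The expected size of the sample is at most $C\sqrt d$. So Proposition~\ref{prop:generic} gives $\sum_\beta\Omega(f_\beta/d)\le\ell C\sqrt d$. Thus $\sum_\beta f_\beta=O(d^{3/2})$, which proves the claim.

Put $\Lambda:=C/\gamma$. Call a cloud, and each label in it, \emph{light} if the cloud contains at most $\Lambda$ labels of $W_0$. Fewer than $\gamma d$ clouds are not light. A light label of $W_0$ has at most $\Lambda\ell\le\gamma d$ folded columns. Hence, for $j\ge1$:
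\begin{equation}\label{eq:light}
\text{a light label of $W_j$ meets $W_{j-1}$ in at least $(1-3\gamma)d$ light clouds of the opposite side.}
\end{equation}

We next show that $W_4$ contains a light label. Take $u\in W_6$. If $u$ meets $W_5$ in at least $d/4$ opposite clouds, then one of these clouds is light, and we are done. Otherwise $u$ shares at least $d/2$ columns with labels of $W_5$ in its own cloud, so there are at least $d/(2\ell)$ such labels. By Claim~\ref{claim:fold}, one of them has at most $d/2$ folded columns. That label meets $W_4$ in at least $(1/2-\gamma)d$ opposite clouds, and one of these is light.

By \eqref{eq:light}, $W_3$ contains a light left label. By \eqref{eq:light} again, there is a set $B\subseteq\Gamma$ of at least $d/2$ light right clouds that each contain a label of $W_2$. Fix one such label $(\beta;z^\beta)$ for each $\beta\in B$.

Choose $\beta_0\in B$ and $\beta_1,\dots,\beta_\ell\in\Gamma$ uniformly and independently. By \eqref{eq:light}, for all but $3\gamma d$ points $\alpha$ there is a light label $(\alpha;x^\alpha,y^\alpha)\in W_1$ that meets $(\beta_0;z^{\beta_0})$. Fix these labels as a function of $\beta_0$. Call such a point $\alpha$ \emph{good} if the right clouds $\beta_1,\dots,\beta_\ell$ are light and $(\alpha;x^\alpha,y^\alpha)$ meets $W_0$ in each of them. By \eqref{eq:light}, the expected number of points of $\Gamma$ that are not good is at most $3\gamma(\ell+1)d\le4\gamma\ell d$. By Markov's inequality, with probability at least $1/2$ all but $d/(2\ell)$ points are good.

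When $\beta_1,\dots,\beta_\ell$ are distinct and light, let $\mathcal X$ be the set of candidates $P$ with $(\beta_j;P(\beta_j))\in W_0$ for all $j\in[\ell]$. By interpolation, each choice of one label of $W_0$ from each of these clouds gives exactly one member of $\mathcal X$. So $|\mathcal X|\le\Lambda^\ell$. Since $\mathcal X$ does not depend on $\beta_0$, two of its members agree at $\beta_0$ with probability $O(1/d)$. The points $\beta_1,\dots,\beta_\ell$ also fail to be distinct with probability $O(1/d)$. We can therefore fix a choice for which:
\begin{itemize}
\item $\beta_1,\dots,\beta_\ell$ are distinct and light;
\item the members of $\mathcal X$ take distinct values at $\beta_0$;
\item there are at least $d/(2\ell)$ good points of each colour.
\end{itemize}

Fix a colour $i$, and let $\alpha$ be a good point of that colour. Choose labels of $W_0$ that $(\alpha;x^\alpha,y^\alpha)$ meets in the clouds $\beta_1,\dots,\beta_\ell$. They define a candidate $P\in\mathcal X$. We have $P_i=x^\alpha$ and $P[\alpha]=y^\alpha$, because in both cases the two sides agree at $\ell$ points. In particular,
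\[
P_i\in\mathcal E_i\qquad\text{and}\qquad P(\beta_0)[\alpha]=y^\alpha(\beta_0)=z^{\beta_0}[\alpha].
\]
As $d/(2\ell)\ge\ell\Lambda^\ell$, a single candidate $P^{(i)}\in\mathcal X$ arises from $\ell$ different points $\alpha$ of colour $i$. It follows that $P^{(i)}(\beta_0)=z^{\beta_0}$.

Only one member of $\mathcal X$ takes this value at $\beta_0$. So $P^{(1)},\dots,P^{(\ell)}$ are all the same candidate $P$, and $P_i\in\mathcal E_i$ for every $i$. Thus $P$ is a solution and $(\beta_0;z^{\beta_0})\in S_P$.
\end{proof}

\paragraph{Spurious dependencies have short descriptions.} A nonempty set $S$ of labels is \emph{closed} if every label in $S$ shares all but at most $\ell$ of its columns with other labels in $S$. Given $Z\subseteq S$, the set \emph{generated} by $Z$ is obtained by starting from $Z$ and repeatedly adding a label of $S$ that has at least $\ell$ columns among the columns of the labels already present.

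\begin{lemma}\label{lem:seeds}
If $d$ is large enough in terms of $\ell$, then every closed set $S$ of spurious labels has size more than $100d$ and is generated by at most $3|S|/d$ of its labels.
\end{lemma}

\begin{proof}
We fix the following constants, which depend only on $\ell$:
\[
\xi:=\frac12\Big(\frac\gamma3\Big)^6,\qquad
a:=\frac\xi4\,\Pr\Big[\mathrm{Poisson}\Big(\frac{\xi}{4\ell}\Big)\ge\ell\Big],\qquad
\theta:=\frac{a^2}{4\ell^2},\qquad C:=\frac7\theta>100 .
\]
Take $d$ large enough for Lemma~\ref{lem:cluster} with this $C$ and for the estimates below. That lemma, applied with $W_0=\dots=W_6=S$, shows that $|S|>Cd>100d$.

For each $u\in S$ and each column that $u$ shares within $S$, choose one other label of $S$ with that column, and call it a \emph{partner} of $u$. Consider the random walk on $S$ that moves from $u$ to the partner at a uniformly chosen shared column. Each of its transition probabilities $\pi(u,w)$ is either $0$ or lies in $[1/d,\,2\ell/d]$. In particular, every label has at least $d/(2\ell)$ distinct partners. Distinct partners of $u$ are attached to distinct columns of $u$.

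Let $Z_1$ contain each label of $S$ independently with probability $1/d$. Let $R$ be the set of labels of $S$ that $Z_1$ does not generate.

\begin{claim}\label{claim:R}
For every $v\in S$ we have $\Pr[v\in R]\le1/\ell^2$.
\end{claim}

We first finish the proof using the claim. Order $S$ at random, independently of $Z_1$. Let $Z_2$ consist of the labels in $R$ that are preceded by fewer than $\ell$ of their distinct partners. A given label has fewer than $\ell$ earlier partners with probability at most $2\ell^2/d$, so $\E|Z_2|\le2|S|/d$. The set $Z_1\cup Z_2$ generates $S$: we first obtain $S\setminus R$, and then the labels of $R$ in the chosen order. Since $\E|Z_1\cup Z_2|\le3|S|/d$, the lemma follows.

\begin{proof}[Proof of Claim~\ref{claim:R}]
Let $\mu_h$ be the distribution of the walk after $h$ steps from $v$, and put
\[
W_0:=\{w\in S:\ \mu_h(w)\ge\theta/d\text{ for some }h\in[7]\}.
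\]
Then $|W_0|\le Cd$. We first show that
\begin{equation}\label{eq:escape}
\mu_h(S\setminus W_0)>\xi\qquad\text{for some }h\in[7].
\end{equation}
Suppose not. For $j\ge1$ define $W_j:=\{u\in W_{j-1}:\pi(u,W_{j-1})\ge1-\gamma/2\}$. By Markov's inequality,
\[
\mu_h(S\setminus W_j)\le\mu_h(S\setminus W_{j-1})+\frac2\gamma\,\mu_{h+1}(S\setminus W_{j-1}).
\]
By induction, $\mu_h(S\setminus W_j)\le(3/\gamma)^j\xi$ for $1\le h\le7-j$. Hence $W_6\neq\emptyset$. Every label of $W_j$ shares at least $(1-\gamma/2)(d-\ell)\ge(1-\gamma)d$ columns with other labels of $W_{j-1}$. As all labels of $S$ are spurious, this contradicts Lemma~\ref{lem:cluster}.

Fix $h$ as in \eqref{eq:escape} and write $\nu:=\mu_{h-1}$. Let $I$ be the random set of labels that have at least $\ell$ distinct partners in $Z_1\setminus W_0$. Note that $I\cap R=\emptyset$. We bound the mean and the variance of $\nu(I)$.

By \eqref{eq:escape}, the labels $u$ with $\pi(u,S\setminus W_0)\ge\xi/2$ have $\nu$-measure at least $\xi/2$. Each of them has at least $\xi d/(4\ell)$ distinct partners outside $W_0$. For large $d$, it therefore lies in $I$ with probability at least $\frac12\Pr[\mathrm{Poisson}(\xi/(4\ell))\ge\ell]$. So $\E[\nu(I)]\ge a$.

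The set $I$ depends only on which labels $w\notin W_0$ belong to $Z_1$. Changing the membership of one such $w$ changes $\nu(I)$ by at most $\nu\{u:\pi(u,w)>0\}\le d\mu_h(w)$. Since $\mu_h(w)<\theta/d$, the Efron--Stein inequality gives
\[
\mathrm{Var}[\nu(I)]\le\sum_{w\notin W_0}\frac1d\,\big(d\mu_h(w)\big)^2\le\theta .
\]

Finally, a label in $R$ shares fewer than $\ell$ columns with $S\setminus R$. So one step of the walk leaves $R$ with probability at most $2\ell/d$. If $v\in R$, it follows that $\nu(I)\le\nu(S\setminus R)\le12\ell/d<a/2$. By Chebyshev's inequality, this has probability at most $4\theta/a^2=1/\ell^2$.
\end{proof}
This completes the proof of Lemma~\ref{lem:seeds}.
\end{proof}

We now fix $d$ as in Lemma~\ref{lem:seeds} and count the closed sets of $t$ spurious labels. Such a set can be described by listing at most $3t/d$ generating labels, followed by the remaining labels in the order in which they are generated. Each remaining label is determined by its cloud and by $\ell$ of the at most $td$ columns of earlier labels. So the number of these sets is at most
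\[
2\,(2dQ^2)^{3t/d}\,\big(2d\,(td)^\ell\big)^t\le\big(c_0\,t^\ell\,Q^{6/d}\big)^t,
\]
where $c_0$ depends only on $k$. Each set is kept with probability $\rho^t\le Q^{-7t/d}$. For $t\le M^\delta$ we have $t^\ell\le n^{1/d}\le Q^{1/(2d)}$. Let $\mathsf{Bad}$ be the event that some closed set of at most $M^\delta$ spurious labels is kept. Then, for large $n$,
\begin{equation}\label{eq:bad}
\Pr[\mathsf{Bad}]\le\sum_{t>100d}\big(c_0\,Q^{-1/(2d)}\big)^t=O(Q^{-50})\le n^{-99}.
\end{equation}
Note also that the padding rows of $A$ lie in no dependency.

\paragraph{Completeness.} Let $P$ be the unique solution. The set $S_P$ is kept with probability $\rho^{2d}=\Omega(n^{-28})$. So with probability at least $n^{-29}$ it is kept and $\mathsf{Bad}$ does not occur. In that case let $S$ be any dependency of $A$ of size at most $M^\delta$.

Consider a label $u\in S\setminus S_P$. Every column that $u$ shares with $S_P$ is a column of the label of $S_P$ in the cloud of $u$, so there are fewer than $\ell$ such columns. Each other column of $u$ is shared with another label of $S\setminus S_P$, because $S$ has sum zero. Thus, if $S\setminus S_P$ were nonempty, it would be a closed set of spurious labels, and $\mathsf{Bad}$ would occur. Hence $S\subseteq S_P$, and so $S=S_P$.

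\paragraph{Soundness.} If there is no solution, then every label is spurious. Every dependency is closed, so $A$ is $M^\delta$-independent unless $\mathsf{Bad}$ occurs. Together with \eqref{eq:bad}, this proves Theorem~\ref{thm:code}. \qed

\section{PIH from W[1]$\neq$FPT}\label{sec:main}

\begin{theorem}\label{thm:avg}
Assume Hypothesis~\ref{hyp}. If planted XOR is easy on average, then $k$-Clique is tractable.
\end{theorem}

Theorem~\ref{thm:main} follows. Indeed, Theorem~\ref{thm:avg} shows that (1) implies (2), and Theorem~\ref{thm:gap} shows that (2) implies (3). Finally, (3) implies (1), because satisfiability of a 2-CSP with $K$ variables and alphabet size $N$ is an instance of $K$-Clique on $KN$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Let $c$ be the constant of Definition~\ref{def:xor}. Fix $k$, take $d$ and $\delta$ from Theorem~\ref{thm:code}, and put $\kappa:=2d$. Let $\tau$ and the algorithm $\mathcal D$ be given by Definition~\ref{def:xor} for this $\kappa$. Set
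\[
T:=\tau\lceil\log M\rceil,\qquad\eta:=\frac1{8\kappa\tau},\qquad\Delta:=\frac1{10}M^{-c-1}.
\]
We may assume that $\mathcal D$ begins by permuting the rows of its input at random and multiplying it on the right by a random invertible $T\times T$ matrix. Both the null and the planted distributions are invariant under these operations. Define three acceptance probabilities of $\mathcal D$, each on $M\times T$ inputs:
\begin{itemize}
\item $p_0$, on the null distribution;
\item $p_1$, on the planted distribution with independent $\mathrm{Bernoulli}(\eta)$ noise added to every entry;
\item $p(A)$, on $AS+E$, where $S$ is uniform and $E$ is $\mathrm{Bernoulli}(\eta)$ noise.
\end{itemize}

\begin{claim}\label{claim:noise}
For large $M$ we have $p_1-p_0\ge10\Delta$.
\end{claim}

For $e\in\F_2^T$, consider a matrix that is uniform subject to $\kappa$ given rows having sum $e$. By symmetry, $\mathcal D$ accepts it with a probability that depends only on whether $e=0$. Call this probability $\phi$ if $e=0$, and $\phi'$ otherwise. Then $p_0=2^{-T}\phi+(1-2^{-T})\phi'$. Since $\phi-p_0\ge M^{-c}$, we get $\phi-\phi'\ge M^{-c}$. Likewise $p_1=q\phi+(1-q)\phi'$, where $q$ is the probability that the noise on the $\kappa$ planted rows has sum zero. We have $q\ge(1-\eta)^{\kappa T}\ge4^{-\eta\kappa T}\ge(2M)^{-1/4}$, while $2^{-T}\le1/M$. So $p_1-p_0=(q-2^{-T})(\phi-\phi')\ge M^{-c-1}$, as claimed.

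\begin{claim}\label{claim:wash}
For large $M$, the following holds for every $d$-sparse matrix $A$ with $M$ rows.
\begin{enumerate}
\item[(a)] If $A$ is $M^\delta$-independent, then $|p(A)-p_0|\le\Delta$.
\item[(b)] If $A$ has exactly one dependency of size at most $M^\delta$, and it has size $\kappa$, then $|p(A)-p_1|\le\Delta$.
\end{enumerate}
\end{claim}

For each part we describe one polynomial-time distinguisher, independent of $A$, that has advantage at least $1/3$ whenever $A$ violates the conclusion. Hypothesis~\ref{hyp} then shows that there is no such $A$ for large $M$. These distinguishers are used only in the analysis, so their exponents may depend on $k$. Each one splits the columns of its input into polynomially many blocks of width $T$. Given the hidden permutation $\Pi$, the blocks are independent and identically distributed.

For (a), the distinguisher runs $\mathcal D$ on each block and estimates the acceptance probability to within $\Delta/4$. It also estimates $p_0$ to within $\Delta/4$, using samples of its own. It outputs $1$ if the two estimates differ by more than $\Delta/2$. The acceptance probability on a block is $p(A)$ for the input $\Pi(AS+E)$, and $p_0$ for a uniform input. This proves (a).

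For (b), delete one row of the dependency to obtain a matrix $A'$, and let $J_0$ be the set of the remaining $\kappa-1$ rows of the dependency. The matrix $A'$ is $d$-sparse and $M^\delta$-independent, so the hypothesis applies to it. We will recreate the deleted row by inverting the noise on $J_0$. If $e$ and $v$ are independent $\mathrm{Bernoulli}(\eta)$ bits, then every $f:\F_2\to\mathbb R$ satisfies
\begin{equation}\label{eq:invert}
\E\big[(-1)^vf(e+v)\big]=(1-2\eta)f(0).
\end{equation}

For an $(M-1)\times T$ block and a set $J$ of $\kappa-1$ of its rows, define a random variable $\Phi_J$ as follows.
\begin{enumerate}
\item Sample a $\mathrm{Bernoulli}(\eta)$ matrix $V\in\F_2^{J\times T}$ and add it to the rows in $J$.
\item Append a new row, equal to the sum of the modified rows in $J$.
\item Add fresh $\mathrm{Bernoulli}(\eta)$ noise to these $\kappa$ rows, and run $\mathcal D$ on the resulting matrix.
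\item Multiply the output bit by $(-1)^{|V|}(1-2\eta)^{-(\kappa-1)T}$, where $|V|$ is the number of ones in $V$.
\end{enumerate}
Note that $|\Phi_J|\le4^{2\eta\kappa T}\le\sqrt{2M}$.

Suppose that the block is $\Pi(A'S+E)$ and that $J=\Pi(J_0)$. Apply \eqref{eq:invert} to each entry of the rows in $J$. This shows that $\E[\Phi_J]$ is the acceptance probability of $\mathcal D$ when steps 2 and 3 start from noiseless rows in $J$. In that case the appended row is exactly the deleted row of $AS$. Hence $\E[\Phi_J]=p(A)$.

Suppose instead that the block is uniform. After step 1 it is still uniform and is independent of $V$. Up to the order of the rows, the input to $\mathcal D$ is then a noisy planted matrix. Since $\E[(-1)^{|V|}]=(1-2\eta)^{(\kappa-1)T}$, we get $\E[\Phi_J]=p_1$ for every $J$.

The distinguisher estimates $p_1$, and $\E[\Phi_J]$ for each of the fewer than $M^\kappa$ sets $J$, all to within $\Delta/4$. By Hoeffding's inequality, polynomially many blocks suffice for all the estimates to be accurate with probability $0.9$. It outputs $1$ if the estimate for some $J$ differs from the estimate for $p_1$ by more than $\Delta/2$. When the estimates are accurate, it outputs $0$ on a uniform input, and it outputs $1$ on $\Pi(A'S+E)$ if $|p(A)-p_1|>\Delta$. This proves (b).

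\paragraph{The algorithm.} Given a $k$-partite graph on $n$ vertices, repeat the following $n^{31}$ times. Apply Proposition~\ref{prop:iso} and then Theorem~\ref{thm:code} to obtain a matrix $A$ with $M=n^5$ rows. By sampling, estimate $p(A)$ and $p_0$ to within $\Delta$, with failure probability at most $2^{-n}$. Accept if in some repetition the first estimate exceeds the second by at least $5\Delta$.

If there is no $k$-clique, then with probability $1-o(1)$ every matrix $A$ is $M^\delta$-independent and every estimate is accurate. By Claim~\ref{claim:wash}(a), each difference is then at most $3\Delta$, and the algorithm rejects.

If there is a $k$-clique, then each repetition produces a matrix as in Claim~\ref{claim:wash}(b) with probability at least $n^{-30}$. So with probability $1-o(1)$ some repetition does, and its estimates are accurate. By Claim~\ref{claim:noise}, its difference is at least $7\Delta$, and the algorithm accepts.

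The finitely many graphs that are too small for these bounds are handled by exhaustive search. The running time is $n^{O(c)}$, with an exponent independent of $k$.
\end{proof}

\section{Open Problems}\label{sec:open}

The main problem is to remove Hypothesis~\ref{hyp} from the implication from W[1]$\neq$FPT to PIH. We mention two others.

\paragraph{A standard assumption.} Can the matrices of Theorem~\ref{thm:code} be randomized further, so that their pseudorandomness follows from ordinary LPN or LWE? A simple attack on these particular matrices would also be informative.

\paragraph{Total inapproximability of $k$-Clique.} Ruling out every $o(k)$-approximation under W[1]$\neq$FPT, the main question of \cite{KK22}, remains open even under Hypothesis~\ref{hyp}. Section~\ref{sec:gap} hides $\kappa^r$ rows of rank $(\kappa-1)^r$. Can one hide arbitrarily many rows of a fixed rank?

\end{document}
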